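\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hdim}{\dim_{\mathrm{H}}}
\newcommand{\ee}{\epsilon}

\begin{document}

\title{A Short Proof of the Dimension Spectrum for SLE Boundary Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For chordal SLE$_\kappa$ with $\kappa>4$, Alberts, Binder and Viklund found the almost sure Hausdorff dimension of the set of real points hit at a given generalized angle, on the increasing part of the spectrum. We give a short proof of their theorem, which also covers the rest of the spectrum. In the Lamperti clock of a boundary point, the angle is determined by the asymptotic slope of the running minimum of a Brownian path with drift. The clocks of different points are ordered, so the correlation estimate reduces to one application of optional stopping and a deterministic bound for the Loewner equation.
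\end{abstract}

\section{Introduction}

Chordal SLE$_\kappa$ is a random curve $\gamma$ from $0$ to $\infty$ in the closed upper half-plane $\overline{\HH}$, introduced to describe interfaces of critical lattice models. For $\kappa>4$ it touches the real line, in a set of Hausdorff dimension $2-8/\kappa$ if $\kappa<8$ \cite{AS,SZ} and everywhere if $\kappa\ge 8$. Alberts, Binder and Viklund \cite{ABV} sorted these points by the way the curve arrives at them, and computed the dimensions of the resulting sets. The purpose of this paper is to give an elementary proof of their result.

Let $a=2/\kappa$ and let $B$ be a standard Brownian motion with filtration $(\F_t)$. Up to a linear time change, the SLE$_\kappa$ maps and their centered versions are given by
\begin{equation}\label{loewner}
\partial_t g_t(z)=\frac{a}{g_t(z)-B_t},\qquad g_0(z)=z,\qquad h_t(z)=g_t(z)-B_t .
\end{equation}
Some deterministic driving functions produce curves that land at a point $x>0$ at a definite angle \cite{LMR}. In the model examples $h_t'(x)$ decays like a power of the distance from $x$ to the curve, and the exponent records the angle. SLE has no angles in the literal sense, but the exponent still makes sense. Following \cite{ABV}, put $\tau_s(x)=\inf\{t\ge0:\dist(x,\gamma[0,t])\le e^{-s}\}$ and
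\[
V_\beta=\Big\{x>0:\ \tau_s(x)<\infty\text{ for all }s>0,\quad \lim_{s\to\infty}\frac1s\log h'_{\tau_s(x)}(x)=-\beta\Big\}.
\]

\begin{theorem}\label{main}
Let $\kappa>4$, $a=2/\kappa$ and $\beta>0$, and set
\[
d(\beta)=\frac32+\beta\Big(1-\frac1{8a}\Big)-a\,\frac{(1+2\beta)^2}{2\beta}
=1-\frac{\beta}{2a}\Big(\frac a\beta+2a-\frac12\Big)^2 .
\]
If $d(\beta)\ge0$, then $\hdim V_\beta=d(\beta)$ almost surely. If $d(\beta)<0$, then $V_\beta$ is almost surely empty.
\end{theorem}

\begin{remark}
We have $d(\beta)\ge0$ exactly when $\beta_-\le\beta\le\beta_+$, where
\[
\beta_\pm=\frac{a}{\frac32-2a\mp\sqrt{2-4a}}
\]
and $\beta_+=\infty$ for $\kappa=8$. Theorem~1.1 of \cite{ABV} is the case $\beta_-\le\beta\le\hat\beta:=2a/(4a-1)$; for $\kappa<8$, $\hat\beta$ is the point where $d$ is maximal. For $\beta>\hat\beta$ the upper bound is in \cite{ABV} and equality is conjectured in the introduction of \cite{Schoug}; we know of no earlier proof. As usual $\hdim\emptyset=0$, so we do not assert that $V_{\beta_\pm}$ is nonempty.
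\end{remark}

\begin{remark}
The proof runs as follows. Each $x>0$ has a clock $u_t(x)=-a^{-1}\log h_t'(x)$, in which $\log(h_t(x)/h_t'(x))$ is a Brownian motion with drift. Call $x$ good if this path stays close to a line of slope $-a/\beta$. Good points belong to $V_\beta$, and the exponential martingale $M(x)$ that produces this slope makes $x$ good with probability at least $1/2$. Stop $M(x)$ at the time $\sigma_n(x)$ when the clock of $x$ reads $n$. If $x<y$, then always $\sigma_n(x)\le\sigma_n(y)$. In the two-point function we may therefore replace $M_{\sigma_n(y)}(y)$ by $M_{\sigma_n(x)}(y)$. When $x$ is good, the Loewner equation bounds this last quantity by $(y-x)^{d(\beta)-1-o(1)}$, which is what Frostman's method needs.
\end{remark}

The proof in \cite{ABV} builds on the methods of \cite{Law:mf,JL}. It parametrizes the curve by conformal radius, finds the invariant density of an auxiliary diffusion, and proves concentration for an additive functional of that diffusion. Its correlation estimate distinguishes the orders in which the curve can approach two points, and uses excursion measure. Schoug \cite{Schoug} obtained the whole spectrum for SLE$_\kappa(\rho)$ with $\kappa\le4$. He combined a similar one-point analysis with a correlation estimate from imaginary geometry, a technique also used for the bulk spectrum in \cite{GMS}. None of these steps is needed here. We use the existence of the SLE curve, the Koebe $1/4$ theorem, textbook facts about Brownian motion and martingales \cite{RY}, and the energy criterion for dimension \cite{MP}.

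Several ingredients come from earlier work. The clock is Lamperti's time change \cite{Lamperti}; it is pointed out in \cite[Remark~2.1]{ABV} but plays little role there. The martingales are those of \cite{SW,ABV}. Schramm and Zhou \cite{SZ} used $h_t/h_t'$ in place of the distance to the curve. They also used optional stopping to pass to the earlier of two stopping times, before concluding with a hypergeometric two-point martingale. Restricting a second moment to paths that are typical for a weighted measure is a standard device \cite{Law:mf,JL,Ber}, and \cite[Section~3.1]{ABV} uses such an event at one point to bound the derivative at another. What we add is the use of the ordering of the clocks, together with the pathwise Lemmas~\ref{compare} and~\ref{pathwise}, which control the entire martingale at the second point.

Throughout, $\kappa>4$ and $\beta>0$ are fixed and $d=d(\beta)$. Constants, including those implicit in $O(\cdot)$, depend only on $\kappa$ and $\beta$ unless stated otherwise. We write $f\sim g$ if $f/g\to1$, and we omit the argument $x$ when it is clear.

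\section{Schramm-Loewner evolution}

Everything in this section is pathwise and holds for all $x>0$ simultaneously.

\subsection{The forward flow}

We solve \eqref{loewner} for all $z\in\mathbb C\setminus\{0\}$. The solution continues as long as $h_t(z)$ stays bounded away from $0$. Let $T_z$ be its lifetime, with $T_0=0$. By the theory of ordinary differential equations, $h_t(z)$ is continuous on the relatively open set $\{(t,z):0\le t<T_z\}$. The map $h_t$ is univalent and omits $0$ on $\{z:T_z>t\}$, a set symmetric about $\R$.

By \cite{RS}, and \cite{LSW} for $\kappa=8$, the flow is almost surely generated by a continuous curve $\gamma$. That is, for every $t$ the set $\{z\in\overline\HH:T_z>t\}$ is the unbounded component of $\overline\HH\setminus\gamma[0,t]$, and $\gamma(t)$ lies in its closure. We work on this event and put
\[
D_t(x)=\dist(x,\gamma[0,t]).
\]
This is continuous and nonincreasing in $t$. For $t<T_x$ it is the radius of the largest open disc about $x$ contained in $\{z:T_z>t\}$. For $t\ge T_x$ it is constant, since the curve does not enter regions it has cut off from infinity.

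For $x>0$ and $t<T_x\wedge T_z$, subtracting the equations at $z$ and $x$ and integrating gives
\begin{equation}\label{difference}
h_t(z)-h_t(x)=(z-x)\exp\Big\{-a\int_0^t\frac{ds}{h_s(z)h_s(x)}\Big\}.
\end{equation}
In particular, if $0<x<y$, then $T_x\le T_y$ and $0<h_t(x)<h_t(y)$ for $t<T_x$. Define the \emph{clock} $u$ and the ratio $\Delta$ by
\[
u_t(x)=\int_0^t\frac{ds}{h_s(x)^2},\qquad \Delta_t(x)=\frac{h_t(x)}{h_t'(x)},\qquad t<T_x .
\]
Letting $z\to x$ in \eqref{difference} shows that $h_t'(x)=e^{-au_t(x)}$. Dividing \eqref{difference} by $h_t(x)=\Delta_t(x)e^{-au_t(x)}$, we find that $w_t:=h_t(z)/h_t(x)-1$ satisfies
\begin{equation}\label{w}
w_t=\frac{z-x}{\Delta_t(x)}\exp\Big\{a\int_0^t\frac{w_s}{1+w_s}\,du_s(x)\Big\}.
\end{equation}

\subsection{One-point martingales}

Set
\[
\theta=\frac a\beta,\qquad \nu=\theta+2a-\frac12,\qquad\text{so that}\qquad 1-d=\frac{\nu^2}{2\theta}.
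\]
The sign of $\nu$ will not matter. For $t<T_x$ define $X_t(x)$ and $M_t(x)$ by
\begin{equation}\label{XM}
\Delta_t(x)=x\,e^{-\theta u_t(x)-X_t(x)},\qquad M_t(x)=\exp\Big\{\nu X_t(x)+\frac{\nu^2}{2}u_t(x)\Big\}.
\end{equation}
Equivalently, with the constant $b=\nu(a+\theta)-\nu^2/2$,
\begin{equation}\label{logM}
X_t(x)=\log\frac{x}{h_t(x)}-(a+\theta)u_t(x),\qquad \log M_t(x)=\nu\log\frac{x}{h_t(x)}-b\,u_t(x).
\end{equation}
We check the martingale property in Proposition~\ref{mart}. Let $\sigma_v(x)$ be the time $t<T_x$ at which $u_t(x)=v$, and $\infty$ if there is no such time.

\begin{lemma}\label{clock}
The functions $u_t(x)$ and $X_t(x)$ cannot both be bounded on $[0,T_x)$.
\end{lemma}

\begin{proof}
If they were, then by \eqref{logM} $h_t(x)$ would be bounded away from $0$ and $\infty$. The lower bound forces $T_x=\infty$, and the upper bound then forces $u_t(x)\to\infty$.
\end{proof}

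\subsection{Nearby points}

The next lemma says that up to time $t$ the flow does not distinguish $x$ from the points within distance
\[
R_t(x)=\frac{\min_{s\le t}\Delta_s(x)}{8(1+u_t(x))}.
\]

\begin{lemma}\label{compare}
Let $x>0$ and $t<T_x$.
\begin{enumerate}[(a)]
\item $R_t(x)\le D_t(x)\le 4\min_{s\le t}\Delta_s(x)$.
\item If $y>0$ and $|y-x|\le R_t(x)$, then $T_y>t$ and $\log M_t(y)=\log M_t(x)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\le t$. By the Koebe $1/4$ theorem, the image under $h_s$ of the disc of radius $D_s$ about $x$ contains the disc of radius $D_sh_s'(x)/4$ about $h_s(x)$. This image omits $0$, so $D_t\le D_s\le4\Delta_s$.

Now put $\delta=1/(4(1+u_t))$ and let $z\in\mathbb C$ satisfy $|z-x|\le R_t$. Then $|z-x|/\Delta_s\le\delta/2$ for all $s\le t$. In particular $z\ne0$ and $|w_0|\le\delta/2$. Suppose that $s\le t$, $s<T_z$, and $|w|\le\delta$ on $[0,s]$. Since $a<1/2$, the exponent in \eqref{w} at time $s$ has modulus at most $au_t\delta/(1-\delta)\le1/6$, so
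\[
|w_s|\le e^{1/6}\delta/2<\delta .
\]
By continuity, $|w|$ never reaches $\delta$ on $[0,t]\cap[0,T_z)$. Hence $|h_s(z)|\ge\frac34h_s(x)$ there, which implies $T_z>t$. This completes the proof of (a).

Take $z=y$. The ratios $y/x=1+w_0$ and $h_t(y)/h_t(x)=1+w_t$ lie in $[\frac34,\frac54]$, and
\[
|u_t(y)-u_t(x)|\le\int_0^t\big|(1+w_s)^{-2}-1\big|\,du_s(x)\le4\delta u_t(x)\le1 .
\]
So (b) follows from \eqref{logM}.
\end{proof}

We can now describe $V_\beta$ without reference to the curve.

\begin{corollary}\label{char}
A point $x>0$ belongs to $V_\beta$ if and only if, as $t\uparrow T_x$,
\begin{equation}\label{slope}
u_t(x)\to\infty\qquad\text{and}\qquad \log\min_{s\le t}\Delta_s(x)\sim-\theta u_t(x).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{compare}(a), we may replace $\min_{s\le t}\Delta_s$ by $D_t$ in \eqref{slope}. Both \eqref{slope} and $x\in V_\beta$ imply that $D_t\to0$ as $t\uparrow T_x$, the latter because $D$ is constant from time $T_x$ on. So assume that $D_t\to0$ as $t\uparrow T_x$. Then $\tau_s<T_x$ and $\tau_s\uparrow T_x$, and $D_{\tau_s}=e^{-s}$ for large $s$. For $\tau_s\le t<\tau_{s+1}$ we have
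\[
s\le-\log D_t\le s+1,\qquad u_{\tau_s}\le u_t\le u_{\tau_{s+1}}.
\]
Thus \eqref{slope} is equivalent to $u_{\tau_s}\sim s/\theta$, that is, to $\log h'_{\tau_s}(x)=-au_{\tau_s}\sim-\beta s$.
\end{proof}

\section{First-moment estimates}

\begin{proposition}\label{mart}
Fix $x>0$. Almost surely $\sigma_v(x)<T_x$ for all $v\ge 0$, and there is a standard Brownian motion $W$ such that
\begin{equation}\label{lamperti}
X_{\sigma_v(x)}(x)=W_v-\nu v,\qquad M_{\sigma_v(x)}(x)=e^{\nu W_v-\nu^2v/2}.
\end{equation}
For each $n$, the process $M_{t\wedge\sigma_n(x)}(x)$ is a uniformly integrable $(\F_t)$-martingale of mean $1$. Moreover,
\begin{equation}\label{doob}
\PP\Big\{\sup_{t<T_x}M_t(x)>\Lambda\Big\}\le\frac1\Lambda,\qquad \Lambda>0 .
\end{equation}
\end{proposition}

\begin{proof}
It\^o's formula gives $d\log h_t=(a-\frac12)\,du_t-dB_t/h_t$. By \eqref{logM} and \eqref{XM},
\[
X_t=N_t-\nu u_t,\qquad M_t=e^{\nu N_t-\nu^2u_t/2},\qquad\text{where}\quad N_t=\int_0^t\frac{dB_s}{h_s(x)} .
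\]
The local martingale $N$ on $[0,T_x)$ has quadratic variation $u$. By the Dambis--Dubins--Schwarz theorem, $N_t=W_{u_t}$ for a standard Brownian motion $W$, defined on an enlarged space if necessary. So $X$ is bounded whenever $u$ is, and Lemma~\ref{clock} shows that $u$ is unbounded. This proves the first assertion. The martingale property follows from Novikov's criterion, because $u_{\sigma_n}=n$. Doob's maximal inequality, followed by $n\to\infty$, gives \eqref{doob}.
\end{proof}

\subsection{Good points}

By the law of the iterated logarithm we can fix $K$ such that a standard Brownian motion satisfies $|W_v|\le K+v^{2/3}$ for all $v\ge0$ with probability at least $1/2$. For $n\ge1$, let $G_n$ be the set of $x\in[1,2]$ such that
\begin{equation}\label{good}
|X_t(x)|\le K+u_t(x)^{2/3}
\end{equation}
for all $t<T_x$ with $u_t(x)<n$. If $x\in G_n$, then $\sigma_n(x)<T_x$ by Lemma~\ref{clock}, and by continuity \eqref{good} holds on all of $[0,\sigma_n(x)]$. On this interval \eqref{XM} gives
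\begin{equation}\label{tube}
\log\Delta_t,\quad \log\min_{s\le t}\Delta_s,\quad \log R_t\qquad\text{are each}\qquad -\theta u_t+O\big((1+u_t)^{2/3}\big).
\end{equation}

\begin{lemma}\label{compact}
The sets $G_n$ are compact and decreasing, and $\bigcap_nG_n\subset V_\beta$.
\end{lemma}

\begin{proof}
For each $t$, the conditions $t<T_x$, $u_t(x)<n$ and $|X_t(x)|>K+u_t(x)^{2/3}$ define an open set of points $x$. So $G_n$ is closed, and clearly $G_{n+1}\subset G_n$. If $x$ lies in every $G_n$, then $u_t(x)\to\infty$ and \eqref{tube} holds for all $t<T_x$. Corollary~\ref{char} gives $x\in V_\beta$.
\end{proof}

Define $Y_n(x)=M_{\sigma_n(x)}(x)$ for $x\in G_n$, and $Y_n(x)=0$ otherwise. This is a bounded, jointly measurable function of $x$ and the driving function, and $Y_n(x)$ is $\F_{\sigma_n(x)}$-measurable.

\begin{proposition}\label{first}
For all $n\ge1$ and $x\in[1,2]$ we have $\frac12\le\E[Y_n(x)]\le1$.
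\end{proposition}

\begin{proof}
By \eqref{lamperti} and the Cameron--Martin theorem, $(X_{\sigma_v})_{v\le n}$ is a standard Brownian motion under the probability measure $M_{\sigma_n}\,d\PP$. So $\E[Y_n(x)]$ is the probability that a standard Brownian motion is bounded in absolute value by $K+v^{2/3}$ for all $v\le n$.
\end{proof}

\section{Correlation estimate}

\begin{theorem}\label{corr}
There is a constant $C$ such that, with $\psi(r)=\exp\{C(1+\log(1/r))^{2/3}\}$,
\[
\E[Y_n(x)Y_n(y)]\le (y-x)^{d-1}\psi(y-x)\qquad\text{for all } n\ge1 \text{ and } 1\le x<y\le2 .
\]
\end{theorem}

The theorem rests on the following deterministic bound. Its content is that $M(y)$ follows $M(x)$ until $\Delta(x)$ has decreased to about $y-x$, and changes little afterwards.

\begin{lemma}\label{pathwise}
The constant $C$ in the definition of $\psi$ can be chosen so that, whenever $n\ge1$, $x\in G_n$ and $x<y\le2$,
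\[
M_{\sigma_n(x)}(y)\le(y-x)^{d-1}\psi(y-x).
\]
\end{lemma}

\begin{proof}
Write $r=y-x\le1$ and $\sigma=\sigma_n(x)$. Quantities without an argument refer to $x$. Set
\[
\zeta=\sigma\wedge\inf\{t:R_t\le r\},\qquad m=u_\zeta,\qquad \ell=(1+m)^{2/3}.
\]
By \eqref{tube}, $\log R_\zeta=-\theta m+O(\ell)$.

\emph{Up to time $\zeta$.} If $\zeta>0$, then $r\le R_\zeta$. Using Lemma~\ref{compare}(b), \eqref{XM} and \eqref{good}, we get
\[
\theta m\le\log(1/r)+O(\ell),\qquad \log M_\zeta(y)=\frac{\nu^2}{2}m+O(\ell).
\]
Both statements are trivial if $\zeta=0$. The first implies $m=O(1+\log(1/r))$. Since $\nu^2/2=(1-d)\theta\ge0$, we conclude that
\[
\log M_\zeta(y)\le(1-d)\log(1/r)+O(\ell),\qquad \ell=O\big((1+\log(1/r))^{2/3}\big).
\]

\emph{After time $\zeta$.} It remains to show that $\log M_\sigma(y)-\log M_\zeta(y)=O(\ell)$. By \eqref{logM}, it suffices to show that the increments of $u(y)$ and $\log h(y)$ over $[\zeta,\sigma]$ are $O(\ell)$. We may assume $\zeta<\sigma$, so that $r\ge R_\zeta$.

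Apply \eqref{w} with $z=y$. Here $w>0$, so the exponential factor is at least $1$. For $\zeta\le t\le\sigma$, \eqref{tube} therefore gives
\begin{equation}\label{decay}
\frac1{w_t}\le\frac{\Delta_t}{r}\le\frac{\Delta_t}{R_\zeta}
\le\exp\Big\{-\theta(u_t-m)+O\big(\ell+(u_t-m)^{2/3}\big)\Big\}
\le\exp\Big\{c\ell-\frac\theta2(u_t-m)\Big\}
\end{equation}
for a constant $c>0$. The ratio $q_t=h_t(x)/h_t(y)=1/(1+w_t)$ is at most $\min\{1,1/w_t\}$, so
\[
\int_\zeta^\sigma q_t\,du_t\le\int_0^\infty\min\{1,e^{c\ell-\theta v/2}\}\,dv=\frac{2(c\ell+1)}{\theta}=O(\ell).
\]
It follows that $u_\sigma(y)-u_\zeta(y)=\int_\zeta^\sigma q_t^2\,du_t=O(\ell)$. Next, by \eqref{difference},
\[
h_t(y)=\Big(1+\frac1{w_t}\Big)\big(h_t(y)-h_t(x)\big)=\Big(1+\frac1{w_t}\Big)\,r\exp\Big\{-a\int_0^tq_s\,du_s\Big\}.
\]
On $[\zeta,\sigma]$ the first factor lies between $1$ and $1+e^{c\ell}$ by \eqref{decay}, and the exponent changes by $O(\ell)$. Hence $\log h_\sigma(y)-\log h_\zeta(y)=O(\ell)$, as required.
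\end{proof}

\begin{proof}[Proof of Theorem~\ref{corr}]
Since $0<h_t(x)<h_t(y)$, we have $u_t(x)\ge u_t(y)$ for $t<T_x$, and so $\sigma_n(x)\le\sigma_n(y)$ almost surely. Recall that $Y_n(x)$ is $\F_{\sigma_n(x)}$-measurable and vanishes unless $x\in G_n$. Optional stopping for the martingale $M_{t\wedge\sigma_n(y)}(y)$, followed by Lemma~\ref{pathwise}, gives
\[
\E[Y_n(x)Y_n(y)]\le\E\big[Y_n(x)M_{\sigma_n(y)}(y)\big]=\E\big[Y_n(x)M_{\sigma_n(x)}(y)\big]\le(y-x)^{d-1}\psi(y-x)\,\E[Y_n(x)].
\]
Finally, $\E[Y_n(x)]\le1$.
\end{proof}

\section{Dimension spectrum}

We now prove Theorem~\ref{main}, starting with a zero-one law.

\begin{lemma}\label{zeroone}
If $\hdim V_\beta\ge\alpha$ on an event of positive probability, then $\hdim V_\beta\ge\alpha$ almost surely.
\end{lemma}

\begin{proof}
The scaling $(B_t)\mapsto(B_{4t}/2)$ preserves Wiener measure and is ergodic, being a time shift of the stationary Ornstein--Uhlenbeck process $e^{-s/2}B_{e^s}$. So almost surely some iterate of it takes $B$ into the given event. The scaling replaces $h_t(z)$ by $h_{4t}(2z)/2$ and $\gamma(t)$ by $\gamma(4t)/2$. It therefore replaces $V_\beta$ by $V_\beta/2$, which has the same dimension.
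\end{proof}

\subsection{The upper bound}

Fix $\ee>0$ and $L>0$. For $k\ge1$ let
\[
\mathcal N_k=\Big\{y\in e^{-k}\mathbb Z\cap(0,L+1]:\ \sup_{t<T_y}M_t(y)>e^{(1-d-\ee)k}\Big\}.
\]
By \eqref{doob}, $\E[\#\mathcal N_k]\le(L+1)e^{(d+\ee)k}$. Hence, almost surely,
\begin{equation}\label{sum}
\sum_{k\ge1}e^{-(d+2\ee)k}\,\#\mathcal N_k<\infty .
\end{equation}

We claim that each $x\in V_\beta\cap(0,L]$ is within distance $e^{-k}$ of a point of $\mathcal N_k$ for infinitely many $k$. By Corollary~\ref{char}, the running minimum of $\Delta(x)$ tends to $0$. So there is a sequence of times $t\uparrow T_x$ at which $\Delta_t=\min_{s\le t}\Delta_s$. Along this sequence $X_t=o(u_t)$ by \eqref{slope}, and the integer $k=\lceil\log(1/R_t)\rceil$ satisfies $k\sim\theta u_t\to\infty$. Thus
\[
\log M_t(x)=\Big(\frac{\nu^2}{2}+o(1)\Big)u_t=(1-d+o(1))k .
\]
Let $y$ be the point of $e^{-k}\mathbb Z$ in $[x,x+e^{-k})$. Since $e^{-k}\le R_t$, Lemma~\ref{compare}(b) shows that $y\in\mathcal N_k$ for all but finitely many times in the sequence. This proves the claim.

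So for every $k_0$, the intervals $[y-e^{-k},y+e^{-k}]$ with $k\ge k_0$ and $y\in\mathcal N_k$ cover $V_\beta\cap(0,L]$. If $d\ge0$, then \eqref{sum} shows that this set has zero $(d+2\ee)$-dimensional Hausdorff measure. If $d<0$, take $\ee=-d/2$. Then \eqref{sum} shows that $\mathcal N_k$ is empty for large $k$, so $V_\beta\cap(0,L]$ is empty. Now let $L\to\infty$, and in the first case $\ee\to0$, along sequences. We conclude that almost surely $\hdim V_\beta\le d$ if $d\ge0$, and $V_\beta=\emptyset$ if $d<0$. In particular, the theorem is proved when $d\le0$.

\subsection{The lower bound}

Let $0<\alpha<d$. For a finite measure $\mu$ on $[1,2]$, write $|\mu|$ for its total mass and
\[
\mathcal E_\alpha(\mu)=\iint|x-y|^{-\alpha}\,\mu(dx)\,\mu(dy)\ge|\mu|^2
\]
for its energy. We use Frostman's criterion: a compact set carrying a nonzero measure with $\mathcal E_\alpha(\mu)<\infty$ has Hausdorff dimension at least $\alpha$ \cite[Chapter~4]{MP}.

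Define $\mu_n(dx)=Y_n(x)\,dx$, which is carried by $G_n$. Proposition~\ref{first} and Theorem~\ref{corr} give
\[
\E|\mu_n|\ge\frac12,\qquad \E\big[|\mu_n|^2\big]\le\E[\mathcal E_\alpha(\mu_n)]\le A:=2\int_0^1r^{d-1-\alpha}\psi(r)\,dr .
\]
The number $A=A(\alpha)$ is finite because $\psi(r)=r^{-o(1)}$ as $r\to0$. The Paley--Zygmund inequality gives $\PP\{|\mu_n|\ge1/4\}\ge1/(16A)$, and Markov's inequality gives $\PP\{\mathcal E_\alpha(\mu_n)>32A^2\}\le1/(32A)$. So each of the events
\[
\big\{|\mu_n|\ge1/4,\ \ \mathcal E_\alpha(\mu_n)\le32A^2\big\}
\]
has probability at least $1/(32A)$. With at least this probability, infinitely many of them occur.

When that happens, the corresponding measures have masses between $1/4$ and $\sqrt{32}\,A$, so a subsequence converges weakly to a nonzero measure $\mu$. Its energy is finite by lower semicontinuity. By Lemma~\ref{compact}, it is carried by the compact set $\bigcap_nG_n\subset V_\beta$. Thus $\hdim V_\beta\ge\alpha$ on an event of positive probability, and hence almost surely by Lemma~\ref{zeroone}. Letting $\alpha\uparrow d$ along a sequence completes the proof of Theorem~\ref{main}. \qed

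\end{document}
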